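\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\R{\mathbb{R}}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\O{{\cal O}}
\def\X{{\cal X}}
\def\G{{\bf G}}
\def\L{{\bf L}}
\def\sgn{\mathrm{sign}}
\def\bel{\begin{equation}\label}
\def\eeq{\end{equation}}
\def\qed{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf Shock development for the Whitham equation and for balance laws with nonlocal sources of positive order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the shock development problem for the Whitham equation and for the fractional KdV equations of order $0<s<2/3$. For an open set of smooth data, the solution breaks with a cube root cusp and then continues, for a positive time, with a single admissible shock. This continuation is unique among bounded entropy solutions. Near the shock it is described by a corrector which does not depend on the solution. For data with a downward jump, existence, uniqueness and the same description hold for all $0<s<1$.
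\medskip

\noindent{\bf AMS Mathematics Subject Classification.} 35L67, 35Q53, 76B15.
\end{abstract}

\section{Introduction}

This paper concerns the continuation, after wave breaking, of solutions to the balance law
\bel{BL}
u_t+\Big({u^2\over2}\Big)_x~=~\G[u],\qquad\quad \G[g](x)~\doteq~\lim_{\ve\to0+}\int_{|h|>\ve}K(h)\,g(x-h)\,dh .
\eeq
Our hypotheses on the kernel are the following.
\begin{itemize}
\item[{\bf (H1)}] $K\in C^\infty(\R\setminus\{0\})$ is odd.
\item[{\bf (H2)}] For some $0<s<1$ one has $|K^{(j)}(x)|\le C_j|x|^{-1-s-j}$ for all $j\ge0$ and $x\ne0$.
\end{itemize}
Thus $\G$ is skew-symmetric and has order $s$. We call $\Lambda(x)\doteq-\int_{|x|}^\infty K(h)\,dh$ the even antiderivative of $K$. The kernels $c\,\sgn(x)|x|^{-1-s}$ give the fractional KdV equations. The main example is the Whitham equation \cite{W}
\bel{Wh}
u_t+uu_x+K_W*u_x~=~0,\qquad K_W(x)~=~{1\over2\pi}\int e^{ix\xi}\sqrt{\tanh\xi\over\xi}\,d\xi .
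\eeq
By \cite{EW}, the function $K_W(x)-(2\pi|x|)^{-1/2}$ is real analytic, and $K_W$ decays exponentially together with its derivatives. Hence {\bf (H1)}-{\bf (H2)} hold with $s=1/2$ and $\Lambda=-K_W$.

Whitham proposed (\ref{Wh}) as a model for water waves that can break. Breaking was proved by Hur \cite{H}, and further criteria were given in \cite{SW,BNR}. For $s<2/3$, Oh and Pasqualotto \cite{OP} constructed a stable regime in which the gradient blows up while the $C^{1/3}$ norm stays bounded. These results end at the breaking time. Saut and Wang \cite[Section 8]{SW} asked whether these equations, like Burgers' equation, have global entropy solutions. We study the local structure of the continuation: does a shock emerge from the breaking point, is the solution smooth on its two sides, and is it determined by the data? This is the shock development problem. It has been solved for various local equations, see \cite{Le,CL,BDSV,YZ,CWX}. To our knowledge it was open for (\ref{Wh}), and so was the construction of piecewise regular solutions from data which already contain a jump.

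More is known for sources of order zero, such as the Hilbert transform. Entropy solutions exist globally \cite{BN,FN}, and the approach to breaking is described in \cite{Y}. Solutions with a shock of positive initial strength were constructed in \cite{BZ,BGGN} for the Burgers-Hilbert equation, and by Bociu, Ftaka, Nguyen and Schino \cite{BFNS} for general convex fluxes and kernels of order zero. The solutions of \cite{BZ} are unique in a large class, by \cite{KV}.

Our starting point is the idea of \cite{BFNS}, which goes back to \cite{BZ}. A jump creates a source which is a multiple of $\Lambda$. Since characteristics enter the shock transversally, this singularity can be integrated along them. It produces an explicit corrector, and Sobolev norms need to be estimated only outside an interval which shrinks to the shock. Two new difficulties arise here. First, $\G$ loses derivatives, and for (\ref{Wh}) the solution is not even piecewise $H^1$. Second, a new shock has zero strength, so transversality degenerates at the point where it forms.

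We treat jumps and cusps together. For $0\le\beta\le1/3$, let $\X_\beta$ be the set of bounded functions $\bar u\in C^\infty(\R\setminus\{0\})$ such that, for some $u_*\in\R$ and $b>0$,
\bel{X1}
\bar u(x)=u_*-b\,\sgn(x)|x|^\beta+o(|x|^\beta),\qquad \bar u'(x)=-b\beta|x|^{\beta-1}+o(|x|^{\beta-1})\qquad\hbox{as }x\to0,
\eeq
\bel{X2}
|\bar u^{(j)}(x)|~\le~C_{j,\delta}\,\min\{|x|,1\}^{\beta-j-\delta}\qquad\hbox{for all }j\ge1,\ \delta>0 .
\eeq
A function in $\X_0$ has a downward jump, and a function in $\X_{1/3}$ has a cube root cusp. No decay at infinity is required. For bounded $g$, the distribution $\G[g]$ is defined by $\langle \G[g],\phi\rangle=-\int g\,\G[\phi]\,dx$.

\begin{definition}\label{d1}
A bounded function $u$ on $[0,T]\times\R$ is an {\bf entropy solution} of (\ref{BL}) if $t\mapsto u(t,\cdot)$ is continuous in $\L^1_{loc}$, the distribution $\G[u]$ lies in $\L^1_{loc}([0,T]\times\R)$, and for every $c\in\R$
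\[
|u-c|_t+\Big(\sgn(u-c)\,{u^2-c^2\over2}\Big)_x~\le~\sgn(u-c)\,\G[u]
\]
in the sense of distributions. It is {\bf piecewise regular with a single shock} $y\in C^1([0,T])$ if, in addition, the following holds for $t>0$.
\begin{itemize}
\item[(i)] Outside the curve $x=y(t)$, all the functions $\partial_x^ju$, $j\ge0$, are continuously differentiable.
\item[(ii)] The limits $u^\pm(t)\doteq u(t,y(t)\pm)$ exist, $u^->u^+$, and $\dot y=(u^-+u^+)/2$.
\end{itemize}
\end{definition}

The integrability of $\G[u]$ gives a meaning to the entropy inequality. It is automatic if $u$ is bounded in $BV_{loc}$, but we make no assumption on the total variation.

Section 2 states the results and explains the method. Section 3 contains the estimates on the source. Existence and uniqueness are proved in Sections 4 and 5, and smooth data are treated in Section 6. The Appendix collects some facts on $\G$ and a variational formula for entropy solutions.

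\section{Main results}

Define the corrector
\bel{cor}
\vp(x)~\doteq~2\int_0^{|x|}\Lambda(h)\,dh .
\eeq

\begin{theorem}\label{T1}
Assume {\bf (H1)}-{\bf (H2)}, and let $\bar u\in\X_\beta$ with $0\le\beta\le1/3$ and $s+\beta<1$. For some $T>0$, equation (\ref{BL}) has a piecewise regular solution $u$ on $[0,T]$ with $u(0,\cdot)=\bar u$ and with a single shock $y$, where $y(0)=0$. Every entropy solution with the same data coincides with $u$. Moreover:
\begin{itemize}
\item[(i)] As $t\to0+$,
\[
u^\pm(t)=u_*\mp b^{1\over1-\beta}\,t^{\beta\over1-\beta}(1+o(1)),\qquad y(t)=u_*t+o\big(t^{1\over1-\beta}\big).
\]
\item[(ii)] For $0<t\le T$ one has $u(t,y(t)+\cdot)\in\X_0$. For every $t_0>0$ and $0<\gamma<\min\{1,2-2s\}$ there is a constant $C$ such that, for $t_0\le t\le T$ and $0<|x|\le1$,
\bel{dec}
u(t,y(t)+x)~=~\vp(x)+w(t,x),\qquad |w_x(t,x)|~\le~C|x|^{\gamma-1}.
\eeq
\end{itemize}
\end{theorem}

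\begin{theorem}\label{T2}
Assume {\bf (H1)}-{\bf (H2)} with $s<2/3$. Let $U_0\in H^6(\R)$ be such that $U_0'$ attains its minimum at exactly one point, where $U_0'''>0$. Then there exist $N_0,\ve_0>0$ such that the following holds whenever
\[
u(0,\cdot)=NU,\qquad N\ge N_0,\qquad U\in H^\infty(\R),\qquad \|U-U_0\|_{H^6}\le\ve_0 .
\]
The smooth solution of (\ref{BL}) breaks at a finite time $T^*$ and at a single point $x_*$, and $u(T^*,x_*+\cdot)\in\X_{1/3}$. For some $T>0$ there is exactly one entropy solution on $[0,T^*+T]$ with these data. After time $T^*$ it is piecewise regular, with a single shock issuing from $(T^*,x_*)$, as described in Theorem \ref{T1}.
\end{theorem}

\begin{remark}{\rm
For the Whitham equation the new shock has strength $2b^{3/2}(t-T^*)^{1/2}(1+o(1))$. At every time $t\in\,]T^*,T^*+T]$, and for every $\gamma<1$,
\[
u(t,y(t)+x)~=~u^\pm(t)-\sqrt{8/\pi}\;|x|^{1/2}+\O(|x|^{\gamma})\qquad\hbox{as }x\to0\pm .
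\]
The coefficient is the same for all solutions.}
\end{remark}

\begin{remark}{\rm
The inequality $s+\beta<1$ says that $\G$ is of lower order under the scaling of Burgers' equation which preserves $\sgn(x)|x|^\beta$. For $\beta=1/3$ this is the whole range of stable blow-up in \cite{OP}. We make no claim about cube root cusps when $s\ge2/3$, or about large times.}
\end{remark}

\subsection{Coordinates attached to the shock}

Replacing $u$ by $b^{-1}[u(t/b,x+u_*t/b)-u_*]$ and $K$ by $K/b$, we may assume $u_*=0$ and $b=1$. The function $v(t,x)\doteq u(t,y(t)+x)$ should then solve
\bel{v}
Dv~\doteq~v_t+a\,v_x~=~\G[v]\quad\hbox{for }x\ne0,\qquad a\doteq v-m(t),
\eeq
where $m=\dot y=(v^-+v^+)/2$ and $v^\pm(t)=v(t,0\pm)$. We fix the exponents
\bel{exp}
s_0\doteq\max\{s,\tfrac12\},\quad \sigma\in\,]s_0,1-\beta[\,,\quad \delta_0\doteq{\sigma-s_0\over4},\quad \nu\doteq1-{\sigma\over1-\beta}>0,\quad k\doteq{\beta\over1-\beta}\le{1\over2}.
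\eeq
Given $\ve\ge0$, set $P_t(\alpha)\doteq\alpha-\ve-t\alpha^\beta$ for $\alpha>0$. Let $\lambda=\lambda(t)$ be the positive zero of $P_t$, and let $\zeta=\zeta(t,x)\ge\lambda$ solve $P_t(\zeta)=|x|$. Since $\beta\le1/3$, one checks that
\bel{lam}
t\le\lambda^{1-\beta},\qquad 0\le\dot\lambda\le\tfrac32\lambda^\beta,\qquad \tfrac14\le P_t'\le1\ \hbox{ on }[\lambda/3,\infty[\,,\qquad |x|+\lambda\le\zeta\le\tfrac32(|x|+\lambda).
\eeq
If $\ve=0$, then $\lambda=t^{1/(1-\beta)}$, and $-\sgn(x)\zeta^\beta$ is the entropy solution of Burgers' equation with data $-\sgn(x)|x|^\beta$. This will be the leading part of $v$.

\subsection{Structure of the solution}

Near the shock, $\G[v]\approx(v^+-v^-)\Lambda(x)$ and $a\approx\sgn(x)(v^+-v^-)/2$. The balance $av_x\approx\G[v]$ gives $v_x\approx\vp'$, and the strength of the shock cancels. The same cancellation compensates for the loss of transversality at $t=0$. Both the source and the speed of the characteristics carry the factor $(|x|+\lambda)^\beta$, so this factor disappears when the source is integrated along a characteristic.

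\subsection{Steps of the proof}

\begin{itemize}
\item[(i)] We recover the derivative lost by $\G$ from a weighted energy estimate. The weight is a softened version of the shrinking intervals of \cite{BZ,BFNS}. Up to the breaking time, characteristics and weighted $\L^2$ bounds were combined in a similar way in \cite{OP}.
\item[(ii)] We regularize the kernel and the data, obtain uniform bounds along characteristics, and pass to the limit.
\item[(iii)] By a variational formula, any entropy solution has one dominant shock and is close to $u$ on both sides of it. We then compare the two solutions by relative entropy with a shift, following \cite{L,KV}. A weight absorbs the unbounded part of $u_x$; for weights in the relative entropy method see \cite{KaV}.
\end{itemize}

\section{Key estimates on the source term}

The estimates of this section are used both before and after breaking. They involve a length scale $d(t,x)$ and an amplitude $A(t,x)$, which are Lipschitz on $[0,\tau]\times\R$, with $\tau\le2$ and $\inf A>0$. There are two cases:
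\[
\Omega=\R\ \hbox{ and }\ \inf d>0,\qquad\hbox{or}\qquad \Omega=\R\setminus\{0\}\ \hbox{ and }\ d=\min\{|x|,1\}.
\]
Let $v$ solve $Dv=\G[v]$ on $[0,\tau]\times\Omega$, with $a=v-m(t)$ and $m$ continuous. We assume that all $x$-derivatives of $v$ and $v_t$ are continuous and bounded. These qualitative assumptions only justify the computations. Set
\[
Z_j~\doteq~d^{\,j}A^{-1}\,\partial_x^jv .
\]
Given $C_0\ge1$, $n\ge4$ and $0<\delta<1/2$, the quantitative assumptions are the following.
\begin{itemize}
\item[{\bf (S1)}] $d+A+|v|+|a|+|d_x|\le C_0$, \ $d^\beta\le C_0A$, \ $|A_x|\le C_0A/d$, and
\[
|v(t,x')-v(t,x)|~\le~C_0\big(A(t,x)+|x-x'|^\beta\big).
\]
\item[{\bf (S2)}] $Dd\le C_0d$ \ and \ $D\ln\big(d^{2n-1}A^{-2}\big)-(2n+1)v_x\le C_0-A/(C_0d)$.
\item[{\bf (S3)}] There is a function $g$, Lipschitz on $[0,\tau']\times\R$ for every $\tau'<\tau$, such that on $\Omega$ one has $0<g\le1$, $|g_x|\le C_0g/d$, $Dg\le0$, and $g(t,x)\to1$ as $t\to\tau$. Moreover, for all $x_0\in\R$,
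\[
\int_0^\tau\!\!\int e^{-|x-x_0|}\,g\,A\,d^{\delta-2}\,dx\,dt+\int e^{-|x-x_0|}\,d(0,x)^{\delta-1}dx~\le~C_0 .
\]
\end{itemize}
In this section $s+\beta<1$, and $C$ depends only on $C_0,\delta,s,\beta$, the number of derivatives, and the constants in {\bf (H2)}.

\subsection{Pointwise bounds}

Let $\rho$ be a smooth even function, equal to $1$ on $[-1/2,1/2]$ and supported in $[-1,1]$. For $x\in\Omega$ put $\ell=\ell(x)\doteq d(t,x)/(4C_0)$. By {\bf (S1)}, the interval $[x-\ell,x+\ell]$ lies in $\Omega$, and on it $d$ and $A$ vary by bounded factors. Splitting the kernel with $\ell$ frozen, and then differentiating, we get $\partial_x^j\G[v]=N_j+F_j$, where
\bel{split}
\begin{split}
N_j(x)&~=~\mathrm{p.v.}\int K(h)\rho(h/\ell)\,\partial_x^jv(x-h)\,dh,\\
F_j(x)&~=~\int\partial_h^j\big[K(h)(1-\rho(h/\ell))\big]\,\big(v(x-h)-v(x)\big)\,dh .
\end{split}
\eeq

\begin{lemma}\label{L1}
At a fixed time, let $v\in C^\infty(\Omega)$ satisfy {\bf (S1)}. Then $|F_j|\le CAd^{-j-s}$ for $j\ge1$. If also $|Z_{j+1}|\le C_0d^{-\delta}$, then
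\[
|\partial_x^j\G[v]|~\le~CA\,d^{-j-s-\delta}.
\]
For $j=0$ the same bounds hold with $s_0$ in place of $s$.
\end{lemma}
{\bf Proof.} One has
\[
|F_j|~\le~C\int_{|h|\ge\ell/2}|h|^{-1-s-j}\big(A+\min\{|h|,1\}^\beta\big)\,dh .
\]
The bound on $F_j$ follows from $\beta<s_0<1$ and $d^\beta\le C_0A$. Since $K$ is odd, we can subtract $\partial_x^jv(x)$ in $N_j$. This gives $|N_j|\le C\ell^{1-s}Ad^{-j-1-\delta}$. \qed

\subsection{Recovering one derivative}

\begin{lemma}\label{L2}
Assume {\bf (S1)}-{\bf (S3)}. Suppose that $|Z_j|\le C_0d^{-\delta}$ on $[0,\tau]\times\Omega$ for $2\le j\le n-2$, and that $|Z_n|\le C_0d^{-\delta}$ at $t=0$. Then $|Z_{n-1}|\le Cd^{-4\delta}$ at $t=\tau$.
\end{lemma}
{\bf Proof.} {\bf 1.} The function $z=\partial_x^nv$ solves
\[
Dz+(n+1)v_xz~=~N_n+F_n-Q,\qquad Q\doteq\sum_{j=2}^{n-1}\binom nj\partial_x^jv\;\partial_x^{n+1-j}v .
\]
Since $n\ge4$ and $d^{1-s}\le CA$, Lemma \ref{L1} gives
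\bel{FQ}
|F_n|+|Q|~\le~CA^2d^{-n-1}\big(d^{-\delta}|Z_{n-1}|+d^{-2\delta}\big).
\eeq
Fix $x_0\in\Omega$ and define
\[
W\doteq e^{-|x-x_0|}g\,d^{2n-1+7\delta}A^{-2},\qquad V\doteq e^{-|x-x_0|}g\,A\,d^{7\delta-2},\qquad E(t)\doteq\int Wz^2dx .
\]
Then $|W_x|\le CW/d$ and $(A/d)Wz^2=VZ_n^2$. If $0\notin\Omega$ the weight vanishes at the origin, so no boundary terms appear. By {\bf (S2)}, {\bf (S3)} and (\ref{FQ}),
\bel{E1}
\begin{split}
\dot E&~=~\int\big(DW-(2n+1)v_xW\big)z^2+2\int Wz\,(N_n+F_n-Q)\\
&~\le~CE-{1\over C_0}\int VZ_n^2+2\int WzN_n+C\int V|Z_n|\big(d^{-\delta}|Z_{n-1}|+d^{-2\delta}\big).
\end{split}
\eeq

{\bf 2.} Since $K$ is odd,
\[
2\int WzN_n=\iint K(x-x')\Big[W(x)\rho\Big({x-x'\over\ell(x)}\Big)-W(x')\rho\Big({x-x'\over\ell(x')}\Big)\Big]z(x)z(x')\,dx\,dx' .
\]
The bracket vanishes unless $|x-x'|\le\max\{\ell(x),\ell(x')\}$. On that set the values of $W$ and $d$ at the two points are comparable, and the bracket is bounded by $CW(x)|x-x'|/d(x)$. Using $2|z(x)z(x')|\le z(x)^2+z(x')^2$, we obtain
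\bel{E2}
2\int WzN_n~\le~C\int d^{-s}Wz^2~\le~{1\over4C_0}\int VZ_n^2+CE .
\eeq
The last inequality holds because $A/d\ge d^{\beta-1}/C_0$ and $s<1-\beta$.

{\bf 3.} Let $I\doteq\int Vd^{-2\delta}Z_{n-1}^2$. Write one factor $\partial_x^{n-1}v$ as $\partial_x(\partial_x^{n-2}v)$ and integrate by parts. This yields
\[
I~\le~C\int Vd^{-2\delta}\big(|Z_n|+|Z_{n-1}|\big)|Z_{n-2}| .
\]
Hence $I\le\epsilon\int VZ_n^2+C_\epsilon\int Vd^{-6\delta}$ for every $\epsilon>0$. Together with (\ref{E1}), (\ref{E2}) and Young's inequality, this gives
\[
\dot E~\le~CE+C\int e^{-|x-x_0|}g\,A\,d^{\delta-2}dx .
\]
By {\bf (S3)} we have $E(0)\le C$. Gronwall's and Fatou's lemmas now give $\int e^{-|x-x_0|}d^{7\delta-1}Z_n^2\,dx\le C$ at $t=\tau$. So the mean of $Z_n^2$ over $[x_0-\ell,x_0+\ell]$ is at most $Cd^{-7\delta}$. On this interval we apply the inequality $\|p'\|_{\L^\infty}\le C\ell^{-1}\|p\|_{\L^\infty}+C\ell^{1/2}\|p''\|_{\L^2}$ to $p=\partial_x^{n-2}v$, and the lemma follows. \qed

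\section{Local existence of a piecewise regular solution}

In Sections 4 and 5 we take
\[
d~\doteq~\min\{|x|,1\},\qquad A~\doteq~(d+\lambda(t))^\beta .
\]
The letter $\eta$ denotes a small positive number, and $\O(\eta)$ a quantity bounded by an {\it absolute} constant times $\eta$. Constants $C,c>0$ may depend on $\eta$ and on the data, but not on $\ve$ or on the length of the small time interval. By (\ref{X1}) we can choose $r_0\in\,]0,1/2]$, as small as we wish, so that
\bel{r0}
\big|\bar u(\alpha)+\sgn(\alpha)|\alpha|^\beta\big|\le\eta|\alpha|^\beta,\qquad \big|\bar u'(\alpha)+\beta|\alpha|^{\beta-1}\big|\le\eta|\alpha|^{\beta-1}\qquad\hbox{for }0<|\alpha|\le2r_0 .
\eeq

\subsection{Approximate solutions}

For $\ve>0$, replace $K$ by $K^\ve(x)=K(x)(1-\rho(x/\ve))$. These kernels satisfy {\bf (H1)}-{\bf (H2)} uniformly. Consider (\ref{v}) with the data
\[
v(0,x)~=~\bar u\big(x+\ve\,\sgn(x)\big).
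\]
This problem has a local solution with bounded $x$-derivatives of all orders on both half lines. Indeed, extend the two halves of the data smoothly to $\R$, and solve on the whole line
\[
\partial_tv_i+(v_i-m)\partial_xv_i=K^\ve*\big(v_1\chi_{]-\infty,0[}+v_2\chi_{]0,\infty[}\big),\qquad m={v_1(t,0)+v_2(t,0)\over2},\qquad i=1,2 .
\]
Convolution with $K^\ve$ maps $\L^\infty$ into every $W^{j,\infty}$. Hence, for a short time, the Picard iterates are bounded in every $W^{j,\infty}$ and converge in $\L^\infty$.

For each $\ve$ we fix a solution $v$ on a maximal time interval, and set $y(t)=\int_0^tm$. As long as characteristics enter the origin and $v,v_x$ are bounded, the higher derivatives solve linear equations along characteristics and remain bounded. The solution can then be continued.

\begin{lemma}\label{L3}
For $\eta$ small and $r_0$ as in (\ref{r0}) there is $T>0$ such that, for all small $\ve$, the solution $v$ exists on $[0,T]$. For $0<|x|\le r_0$ it satisfies
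\bel{e1}
v=-\sgn(x)\,\zeta^\beta(1+\O(\eta)),\qquad m=\O(\eta)\lambda^\beta,\qquad y=\O(\eta)\lambda,
\eeq
\bel{e2}
|v_x|~\le~(k+\O(\eta))\,\zeta^{\beta-1}+Cd^{-\sigma}.
\eeq
For all $x\neq0$, $j\ge2$ and $\delta>0$, it satisfies
\bel{e3}
|v|+|Z_1|\le C,\qquad |Z_j|\le C_{j,\delta}\,d^{-\delta},\qquad |\G[v]|\le CAd^{-\sigma}.
\eeq
\end{lemma}
{\bf Proof.} We use a continuity argument. Assume that on $[0,\tau]$, with $\tau\le T$,
\bel{B1}
\tfrac12A\le-\sgn(x)\,a\le2A,\qquad |xv_x|\le\tfrac23|a|\qquad\hbox{for }0<|x|\le r_0,
\eeq
\bel{B2}
|v|+|Z_1|+d^{\delta_0}|Z_2|~\le~M\qquad\hbox{for }x\ne0 .
\eeq
Here $M$ is large and depends only on $\bar u$. At $t=0$ these bounds hold with better constants. We show that the same is true on $[0,\tau]$ if $T$ and $\ve$ are small. In particular we assume $4MT\le r_0$ and $\lambda(T)\le r_0/2$.

{\bf 1. The source.} By (\ref{B1})-(\ref{B2}) we have $|a|\le CA$ everywhere. Since $|v(t,x')-v(t,x)|\le|a(t,x')|+|a(t,x)|$, this implies {\bf (S1)}. For $0<|x|\le r_0$ one has $Dd=-|a|$ and $D\ln A\ge-\beta|a|/d$. Hence, for every $n\ge4$,
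\[
D\ln\big(d^{2n-1}A^{-2}\big)-(2n+1)v_x~\le~\Big(-(2n-1)+{2\over3}+{2\over3}(2n+1)\Big){|a|\over d}~\le~-{A\over6d}.
\]
For $|x|>r_0$ all the terms in {\bf (S2)} are bounded. So {\bf (S2)} holds. To verify {\bf (S3)}, set
\[
r(t)\doteq{1\over2}\int_t^\tau\lambda^\beta(t')\,dt',\qquad g\doteq\min\{1,d/r(t)\}^2 .
\]
Where $d<r$ we have $Dd/d\le-\lambda^\beta/(2r)=\dot r/r$. Thus $Dg\le0$. Since $A\le\lambda^\beta+d^\beta$, for $0<\delta<1/2$ we get
\[
\int_{|x|\le1}gAd^{\delta-2}dx~\le~C\big(|\dot r|\,r^{\delta-1}+r^{\delta+\beta-1}\big).
\]
Both terms have bounded integral in time, the second because $r\ge c(\tau-t)^{1/(1-\beta)}$.

The initial bounds on $Z_n$ follow from (\ref{X2}). Lemma \ref{L2} with $n=4$, applied on each subinterval $[0,t]$, gives $|Z_3|\le Cd^{-4\delta_0}$. Writing $G=\G[v]$, we deduce from Lemma \ref{L1} that
\bel{Gb}
|\partial_x^jG|~\le~CA\,d^{-j-\sigma},\qquad j=0,1,2 .
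\eeq

{\bf 2. Integration along characteristics.} Fix $(t,x)$ with $x>0$ or $x=0+$; the other side is symmetric. Let $x(t')$, $0\le t'\le t$, be the backward characteristic through this point, and set $\alpha\doteq x(0)+\ve$. It moves by at most $r_0/2$. If $x\le r_0/2$, it stays in the region where $-2A\le\dot x\le-A/2$. Otherwise it stays in $[r_0/2,\infty[$. In both cases, recalling that $t\le\lambda^{1-\beta}$, along this curve we have
\bel{tr}
d(t')\ge{d(t)\over2},\qquad d(t')\ge c(t-t')^{1\over1-\beta},\qquad A(t')\le CA(t),\qquad \int_0^tA\,d^{-1-p}dt'\le C_p\,d(t)^{-p}
\eeq
for every $p>0$. The second inequality gives $\int_0^td^{-\sigma}dt'\le Ct^\nu$. Therefore
\bel{int}
\int_0^t|\partial_x^jG|\,dt'\le Ct^\nu Ad^{-j}\quad(j=0,1,2),\qquad \int_0^t|G_x|\,dt'\le Cd^{-\sigma},\qquad \int_0^t\!\!\int_0^{t'}|G_x|\,dt''dt'\le Ct^\nu,
\eeq
where the right hand sides are evaluated at $(t,x)$.

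Let $x\le r_0$. Then $x\le\alpha\le2r_0$. Also $\alpha\ge\lambda(t)/3$, because either $\alpha\ge r_0/2$ or $\alpha-\ve\ge\frac12\int_0^t\lambda^\beta\ge(\lambda(t)-\ve)/3$. Thus $A(t,x)\le2\alpha^\beta$. By (\ref{r0}) and (\ref{int}), for $T$ small we have $v=-\alpha^\beta(1+\O(\eta))$ along the whole characteristic. Integrating $\dot x=v-m$, we find
\bel{P}
P_t(\alpha)~=~x+y(t)+\O(\eta)\,t\alpha^\beta .
\eeq

{\bf 3. The shock.} Let $\alpha_+$ and $-\alpha_-$ be the labels of the characteristics through $(t,0+)$ and $(t,0-)$. By (\ref{B1}), $v^--v^+\le4\lambda^\beta$, so that $\alpha_\pm^\beta\le5\lambda^\beta$. Hence $P_t(\alpha_\pm)=\pm y+\O(\eta)t\lambda^\beta$. By (\ref{lam}) and the mean value theorem,
\[
\alpha_\pm^\beta-\lambda^\beta=c_\pm P_t(\alpha_\pm)\qquad\hbox{with}\quad0\le c_\pm\le4\lambda^{\beta-1}.
\]
It follows that
\[
\dot y~=~m~=~{\alpha_-^\beta-\alpha_+^\beta\over2}+\O(\eta)\lambda^\beta~=~-{c_-+c_+\over2}\,y+\O(\eta)\lambda^\beta .
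\]
The coefficient of $y$ is nonpositive. Hence $y=\O(\eta)t\lambda^\beta$, and then $m=\O(\eta)\lambda^\beta$. Now (\ref{P}) reads $P_t(\alpha)=P_t(\zeta)+\O(\eta)\alpha$, so $\alpha=\zeta(1+\O(\eta))$. This proves (\ref{e1}). Since $A\le\zeta^\beta\le(3/2)^{1/3}A$, it also improves the first bound in (\ref{B1}).

{\bf 4. Derivatives.} Along the characteristic, let $J(t')\doteq\exp\int_0^{t'}v_x$. Differentiating (\ref{v}) gives
\bel{J}
\dot J=v_xJ,\qquad \ddot J=G_xJ,\qquad {d\over dt'}\big(J^3v_{xx}\big)=J^3G_{xx},
\eeq
with $J(0)=1$ and $\dot J(0)=\bar u'(\alpha)$. We have $t|\bar u'(\alpha)|\le\beta+\O(\eta)$. For $x\le r_0$ this follows from (\ref{r0}) and $\alpha\ge\lambda(1-\O(\eta))$, and for $x>r_0$ from the smallness of $T$. By (\ref{int}) we conclude that $|J-1|\le\beta+\O(\eta)$ and
\[
\big|Jv_x-\bar u'(\alpha)\big|\le C\min\{t^\nu A/d,\ d^{-\sigma}\},\qquad \big|J^3v_{xx}-\bar u''(\alpha)\big|\le Ct^\nu Ad^{-2}.
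\]
This proves (\ref{e2}). It also gives $|xv_x|\le(\frac12+\O(\eta))|a|$ for $|x|\le r_0$, which improves the second bound in (\ref{B1}).

Since $\min\{\alpha,1\}\ge d/2$ and $d^\beta\le A$, the same estimates and (\ref{X1})-(\ref{X2}) bound the left hand side of (\ref{B2}) by $M_0+Ct^\nu$, where $M_0$ depends only on $\bar u$. Taking $M=M_0+1$ and then $T$ small, we improve (\ref{B2}).

For fixed $\ve$ the function $G_x$ is bounded, so (\ref{J}) shows that $v_x$ is bounded. Hence the solution exists on $[0,T]$ and satisfies all the above estimates there. Finally, the formula for $v_{xx}$ gives $|Z_2|\le C_\delta d^{-\delta}$ for every $\delta>0$. Applying Lemma \ref{L2} with $n=4,5,\dots$ we obtain (\ref{e3}). \qed

\subsection{Passage to the limit and the corrector}

{\bf 1.} Fix one small $\eta$ and the corresponding $T$. By (\ref{e3}) and (\ref{v}), a sequence of approximate solutions with $\ve\to0$ converges, with all its $x$-derivatives, locally uniformly on $[0,T]\times(\R\setminus\{0\})$. Call $v$ the limit. By (\ref{e2}), for $t\ge t_0>0$ the convergence is uniform up to $x=0\pm$. So the traces converge, and their limits are continuous for $t>0$. The sources converge pointwise for $x\ne0$ and are dominated by $Cd^{-\sigma}$. Hence they converge to $\G[v]$ in $\L^1_{loc}$.

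Thus $v$ solves (\ref{v}) classically, and it satisfies (\ref{e1})-(\ref{e3}) with $\ve=0$. The function $u(t,x)=v(t,x-y(t))$ has a single downward jump, which obeys the Rankine-Hugoniot condition, and its source is locally integrable. It is therefore a piecewise regular entropy solution.

The approximate solutions do not depend on $\eta$. So (\ref{e1})-(\ref{e2}) hold for {\it every} small $\eta$, with $r_0$ and the time interval depending on $\eta$. This proves (i) of Theorem \ref{T1}. Moreover, (\ref{e1})-(\ref{e3}) show that $v(t,\cdot)\in\X_0$ for $t>0$.
\medskip

{\bf 2.} We now prove (\ref{dec}). Put $s'=1-\gamma/2\in\,]s,1[$. All the bounds in this step are for times bounded away from zero, where $A$ is comparable to $1$. By (\ref{e3}) and Lemma \ref{L1}, $|\partial_x^jG|\le Cd^{-j-s'}$ for $j=1,2$.

Given $t\ge t_0$, we integrate (\ref{J}) from time $t_0/2$, with $J(t_0/2)=1$. By (\ref{tr}), at that time the characteristic is at a distance at least $c$ from the shock. By (\ref{e2}) and (\ref{tr}), $J$ and $1/J$ are bounded. The last inequality in (\ref{tr}) then gives
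\[
|v_x|\le Cd^{-s'},\qquad |v_{xx}|\le Cd^{-1-s'} .
\]
The function $v_c\doteq v-v^-\chi_{]-\infty,0[}-v^+\chi_{]0,\infty[}$ is thus H\"older continuous with exponent $1-s'$. Applying (\ref{split}) with $j=1$ to $v_c$, we get $|\partial_x\G[v_c]|\le Cd^{-s-s'}$. Consequently,
\[
G_x=(v^+-v^-)K(x)+\O(1)\,d^{-2s'},\qquad a=\sgn(x)\,{v^+-v^-\over2}+\O(1)\,d^{1-s'},
\]
where $\O(1)$ denotes a bounded quantity. Since $\vp''=2\,\sgn(x)K$, the leading terms cancel in
\[
D(v_x-\vp')~=~G_x-v_x^2-a\vp''~=~\O(1)\,d^{\gamma-2}.
\]
One more integration, using (\ref{tr}) with $p=1-\gamma$, yields (\ref{dec}). \qed

\section{Uniqueness of the entropy solution}

We complete the proof of Theorem \ref{T1}. Let $u$ be the solution constructed above, and let $\tilde u$ be any entropy solution with the same data. Now $\ve=0$, so $\lambda^\beta=t^k$ and $t\lambda^\beta=\lambda$. In Steps 1--4 the time $t$ is small, and $o(\cdot)$ refers to $t\to0$. We use the minimizers of Lemma \ref{A3}, and write $\alpha=\xi(0)$ for the initial point of a minimizer $\xi$.
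\medskip

{\bf 1. Minimizers are almost straight.} Set
\[
B~=~B(t)~\doteq~\lambda^\beta+\sup_{t'\le t}\|\tilde u(t',\cdot)-u(t',\cdot)\|_{\L^\infty}.
\]
We apply Lemma \ref{A1} to $\tilde u-u$, and the last bound in (\ref{e3}) to $u$. Up to time $t$, the primitives of both $\G[u]$ and $\G[\tilde u]$ then have the modulus of continuity
\bel{om}
\omega(h)~=~C(B+h^\beta)\,h^{1-\sigma},\qquad 0\le h\le1 .
\eeq
Let $q$ be the quadratic mean oscillation of $\dot\xi$ on an interval $I\subseteq[0,t]$, as in Lemma \ref{A3}. Since $(tq)^\beta\le\max\{\lambda^\beta,q\}$, inequality (\ref{q}) gives $q^{1+\sigma}\le C(B+q)|I|^{1-\sigma}$. Since $t^{1-\sigma}=t^\nu\lambda^{\beta\sigma}\le t^\nu B^\sigma$, we get
\[
(q/B)^{1+\sigma}~\le~Ct^\nu\,(1+q/B)\,(|I|/t)^{1-\sigma}.
\]
For small $t$ this forces $q\le Ct^{\nu/2}B\,(|I|/t)^{(1-\sigma)/2}$. By Campanato's criterion, the oscillation of $\dot\xi$ on $[0,t]$ is at most $e\doteq Ct^{\nu/2}B$. Hence, for a.e.~$x$,
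\[
|\tilde u(t,x)-\bar u(\alpha)|\le e,\qquad |x-\alpha-t\bar u(\alpha)|\le te .
\]
The same holds for $u$, with some initial point $\alpha'$. By (\ref{X1})-(\ref{X2}), the number $\Delta=|\bar u(\alpha)-\bar u(\alpha')|$ satisfies
\[
\Delta~\le~C|\alpha-\alpha'|^\beta~\le~C\big(t(\Delta+2e)\big)^\beta~\le~\tfrac12(\Delta+2e)+C\lambda^\beta .
\]
Taking the supremum over $x$ and over earlier times, we obtain $B\le C\lambda^\beta+Ct^{\nu/2}B$. Thus $B\le C\lambda^\beta$, and every minimizer for $\tilde u$ which ends at $(t,x)$ satisfies
\bel{str}
\dot\xi=\bar u(\alpha)+o(\lambda^\beta)\ \hbox{ on }[0,t],\qquad x=\alpha+t\bar u(\alpha)+o(\lambda).
\eeq

{\bf 2. The dominant shock of $\tilde u$.} We claim that every minimizer has
\bel{gap}
|\alpha|~\ge~(1-o(1))\,\lambda .
\eeq
Indeed, suppose $|\alpha|\le\lambda$, so that $|x|\le C\lambda$. Compare $\xi$ with the segment from $(0,\hat\alpha)$ to $(t,x)$, where $\hat\alpha=\pm\lambda$ and $x\hat\alpha\ge0$. By (\ref{om}), the terms containing $f$ in (\ref{S}) differ by at most $t\omega(C\lambda)=o(\lambda^{1+\beta})$. By Jensen's inequality and (\ref{X1}),
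\[
{(x-\alpha)^2\over2t}-{|\alpha|^{1+\beta}\over1+\beta}~\le~{(x-\hat\alpha)^2\over2t}-{\lambda^{1+\beta}\over1+\beta}+o(\lambda^{1+\beta}).
\]
Since $x\alpha\le x\hat\alpha$, it follows that $F(|\alpha|/\lambda)\le F(1)+o(1)$, where $F(p)=p^2/2-p^{1+\beta}/(1+\beta)$. This function is strictly decreasing on $[0,1]$, and (\ref{gap}) follows.

Next, two minimizers ending at points $x<x'$ cannot start from $\alpha>0>\alpha'$. Otherwise they would cross, so that $|\alpha|+|\alpha'|\le Ct$. By Lemma \ref{A3}(iii) and (\ref{str}) we would have $\bar u(\alpha')-\bar u(\alpha)=o(\lambda^\beta)$. This contradicts (\ref{X1}) and (\ref{gap}). Hence there is a point $\tilde y(t)$ such that $\alpha<0$ whenever $x<\tilde y(t)$, and $\alpha>0$ whenever $x>\tilde y(t)$.

Restrictions of minimizers to shorter time intervals are minimizers, and their speed is bounded. Therefore $\tilde y$ is Lipschitz. If $0<\alpha\le Ct$, then (\ref{str})-(\ref{gap}) give $x\ge-o(\lambda)$, and symmetrically for negative $\alpha$. Thus $\tilde y=o(\lambda)$.

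For $0<x\le r_0$, a minimizer ending at $(t,\tilde y(t)+x)$ satisfies $P_t(\alpha)=x+\O(\eta)\alpha$. By (\ref{lam}) and (\ref{gap}), $\alpha=\zeta(1+\O(\eta))$. Define
\[
\tilde v(t,x)\doteq\tilde u(t,\tilde y(t)+x),\qquad z\doteq\tilde v-v .
\]
We obtain
\bel{z}
z=\O(\eta)\zeta^\beta\quad\hbox{for }|x|\le r_0,\qquad\quad |z|\le C\lambda^\beta\quad\hbox{on }\R .
\eeq
The second bound uses $B\le C\lambda^\beta$ and $|\tilde y-y|\le\lambda$. Indeed, by (\ref{e1})-(\ref{e3}), $u$ oscillates by at most $C\lambda^\beta$ on any interval of length $\lambda$.

The traces $z^\pm$ at the origin exist by Lemma \ref{A3}(iii), and $\tilde v^->\tilde v^+$. Since the sources are locally integrable, the Rankine-Hugoniot conditions give
\[
\mu~\doteq~\dot{\tilde y}-\dot y~=~{z^-+z^+\over2}\qquad\hbox{for a.e. }t .
\]

{\bf 3. Relative entropy.} Combine the equation for $\tilde v$, its entropy inequality for $\tilde v^2$, and (\ref{v}). For $x\ne0$ this gives, in the sense of distributions,
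\bel{rel}
(z^2)_t+(\tilde a\,z^2)_x+v_xz^2-2\mu v_xz~\le~2z\,\G[z],\qquad \tilde a\doteq a-\mu+\tfrac23z .
\eeq
By (\ref{e1}) and (\ref{z}), $\tilde a=-\sgn(x)\zeta^\beta(1+\O(\eta))$ for $|x|\le r_0$. Fix $0<\theta<1-\beta-\sigma$, and take $r_0$ so small that $r_0^\theta\le\eta$. For $x_0\in\R$, let
\[
\psi(x)\doteq\big(1+\min\{|x|,r_0\}^\theta\big)\cdot\max\Big\{0,\ 1-\mathrm{dist}\big(x,[-1,1]\cup[x_0-1,x_0+1]\big)\Big\},
\]
and set $E(t)\doteq\sup_{x_0}\int\psi z^2dx$. The integral of $z^2$ over any unit interval is at most $E$. By Lemma \ref{A2},
\[
2\int\psi z\,\G[z]~\le~CY+CE,\qquad\hbox{where}\quad Y\doteq\int_{|x|<r_0}|x|^{-\sigma}z^2dx .
\]
Multiply (\ref{rel}) by $\psi$ and integrate over each half line. The boundary terms have a good sign, and $(z^-)^2+(z^+)^2\ge2\mu^2$. Hence
\bel{RE}
\begin{split}
{d\over dt}\int\psi z^2+(2-\O(\eta))\lambda^\beta\mu^2&+c\int_{|x|<r_0}|x|^{\theta+\beta-1}z^2\\
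&\le~\int\psi|v_x|z^2+2|\mu|\int\psi|v_xz|+CY+CE .
\end{split}
\eeq
By (\ref{e2})-(\ref{e3}), $\int\psi|v_x|\le C|\ln t|$. So (\ref{z}) bounds the right hand side by $C\lambda^{2\beta}|\ln t|$, and we get a first estimate
\bel{crude}
E(t)~\le~Ct^{1+2k}|\ln t| .
\eeq

{\bf 4. The singular Gronwall inequality.} We have $|v_x|\le p+Cd^{-\sigma}$, where $p=(k+\O(\eta))\zeta^{\beta-1}$ for $|x|<r_0$ and $p=0$ elsewhere. Observe that
\[
\zeta^{\beta-1}\le{1\over t},\qquad \int\zeta^{2\beta-2}dx~\le~2\int_\lambda^\infty\zeta^{2\beta-2}d\zeta~\le~{6\lambda^\beta\over t}.
\]
By Young's inequality,
\[
\int\psi pz^2+2|\mu|\int\psi p|z|~\le~{3\over2}\lambda^\beta\mu^2+{k+4k^2+\O(\eta)\over t}\,E .
\]
For the remaining part of $v_x$ we have $\int\psi d^{-\sigma}z^2\le CY+CE$. Splitting the integral at $|x|=\lambda$ and using $\sigma>1/2$, we also get
\[
C|\mu|\int\psi d^{-\sigma}|z|~\le~{1\over4}\lambda^\beta\mu^2+C\lambda^{-\beta}\big(\lambda^{1-\sigma}Y+\lambda^{1-2\sigma}E\big)~\le~{1\over4}\lambda^\beta\mu^2+CY+Ct^{2\nu-1}E .
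\]
The terms in $\mu^2$ are absorbed by the left hand side of (\ref{RE}). Since $\sigma<1-\beta-\theta$, so is $CY$, up to a further term $CE$. Note that $k+4k^2\le3k$. Choosing first $\eta$ and then $t$ small, we arrive at
\[
E(t)~\le~\Big(3k+{1\over4}\Big)\int_0^t{E(t')\over t'}\,dt' .
\]
Since $1+2k\ge3k+1/2$, the number $E_*\doteq\sup_t t^{-3k-1/3}E(t)$ is finite by (\ref{crude}). The last inequality gives $E_*\le\frac{3k+1/4}{3k+1/3}E_*$, so $E_*=0$. Hence $z=0$ and $\mu=0$. Therefore $\tilde y=y$ and $\tilde u=u$ for small times.
\medskip

{\bf 5.} Let $[0,t_1]$ be the largest interval on which $\tilde u=u$, and suppose that both solutions exist beyond $t_1$. We know that $t_1>0$, so $u(t_1,y(t_1)+\cdot)\in\X_0$. By Steps 1--4 with $\beta=0$, both solutions coincide for a short time with the one constructed from this profile. This contradiction completes the proof of Theorem \ref{T1}. \qed

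\section{From smooth data to the shock}

We now prove Theorem \ref{T2}. We use the standard local theory, which rests on the skew-symmetry of $\G$; see \cite{K,OP,BNR}. Data in $H^\infty$ give a unique $H^\infty$ solution on a maximal interval $[0,T^*[$. Its $\L^2$ norm is conserved, and $u_x$ is unbounded if $T^*<\infty$.
\medskip

{\bf 1.} Rescaling amplitude and time, we may assume that
\[
u_t+uu_x=\kappa\,\G[u],\qquad u(0,\cdot)=U,\qquad \min U'=-1,
\]
where $0<\kappa\le C/N\le1$ and $U$ is bounded in $H^6$. If $\ve_0$ is small, there are a compact interval $I$ and a constant $c_0\in\,]0,1/8[$, independent of $U$, such that
\[
U'''\ge4c_0\ \hbox{ and }\ U'\le-\tfrac34\ \hbox{ on }I,\qquad\quad U'\ge-1+2c_0\ \hbox{ outside }I .
\]
Let $X(t,\alpha)$ be the flow of $u$, and set $J\doteq X_\alpha$ and $R\doteq J-1-tU'$. Then
\[
J_t=\partial_\alpha(u\circ X),\qquad R_{tt}=\kappa\,\partial_\alpha\big(\G[u]\circ X\big),\qquad R=R_t=0\ \hbox{ at }t=0 .
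\]
Take $\beta=1/3$ in (\ref{exp}) and put $\vartheta\doteq3\sigma/2<1$. For a small $\eta\le c_0/4$, assume that
\bel{BF}
|\partial_\alpha^jR_t|~\le~\eta\,J^{-j\vartheta/2},\qquad j=0,1,2,
\eeq
on $[0,\tau]$, where $\tau<\min\{T^*,1+c_0\}$. Then $J$ and $J_t$ are bounded, $J_t\le-1/2$ on $I$, and $J\ge c_0/2$ outside $I$. Since $J>0$, for every $\alpha$ we get
\bel{Jint}
\int_0^tJ^{-\vartheta}dt'\le C,\qquad \int_0^tJ^{-\vartheta-1}dt'\le CJ(t)^{-\vartheta},\qquad \int_0^tJ^{-\vartheta-1/2}dt'\le CJ(t)^{-\vartheta/2}.
\eeq
The third bound follows from the other two by the Cauchy-Schwarz inequality. Hence $|R_\alpha|+|R_{\alpha\alpha}|\le C\eta$, with $C$ independent of $\eta$. We fix $\eta$ so that $C\eta\le c_0$.

Now $J$ is positive and $J_{\alpha\alpha}$ is bounded, so $|J_\alpha|\le CJ^{1/2}$. Moreover, $J\ge1/4$ for $t\le1/2$, and $J_{\alpha\alpha}\ge c_0$ on $I$ for $t\ge1/2$. If $\alpha_t$ is a minimum point of $J(t,\cdot)$ on $I$, it follows that
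\bel{Jlow}
J(t,\alpha)~\ge~c\,\min\big\{1,\ \tau-t+(\alpha-\alpha_t)^2\big\}.
\eeq

{\bf 2.} We apply Section 3 with $\Omega=\R$, $v=u$, $m=0$, $g=1$, and
\[
d~=~J^{3/2},\qquad A~=~J^{1/2},
\]
regarded as functions of $(t,x)$. Since $\partial_x=J^{-1}\partial_\alpha$, we have $|d_x|\le C$ and $|A_x|\le CA/d$. By (\ref{Jlow}), $|X(t,\alpha)-X(t,\alpha')|\ge c|\alpha-\alpha'|^3$ when $|\alpha-\alpha'|\le1$. Since $J_t$ is bounded, $u$ is uniformly H\"older continuous with exponent $1/3$ on unit intervals. The $\L^2$ bound then shows that $u$ is bounded. Thus {\bf (S1)} holds.

Next, $D\ln J=u_x=J_t/J$. This is at most $-A/(2d)$ for $\alpha\in I$, and it is bounded elsewhere. So {\bf (S2)} follows, for every $n\ge4$, from the identity
\[
D\ln\big(d^{2n-1}A^{-2}\big)-(2n+1)u_x~=~\big(n-\tfrac72\big)u_x .
\]
Finally, $Ad^{\delta-2}dx=J^{3(\delta-1)/2}d\alpha$. By (\ref{Jlow}) this has a bounded integral over $[0,\tau]\times I$, which gives {\bf (S3)}.

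By (\ref{BF}), $|J_{t\alpha}|\le CJ^{-1/2}$ and $|J_{t\alpha\alpha}|\le CJ^{-1}$. Differentiating $u_x=J_t/J$, we find $|u_{xx}|\le CJ^{-5/2}$ and $|u_{xxx}|\le CJ^{-4}$. In other words, $|Z_2|+|Z_3|\le C$. Lemma \ref{L2} with $n=5$ gives $|Z_4|\le Cd^{-4\delta_0}$, uniformly for $\kappa\le1$. By Lemma \ref{L1},
\bel{GF}
|\partial_x^j\G[u]|~\le~CAd^{-j-\sigma}~=~CJ^{(1-3j)/2-\vartheta},\qquad 0\le j\le3 .
\eeq
The chain rule now gives
\bel{Rtt}
|\partial_\alpha^jR_{tt}|~\le~C\kappa\,J^{-\vartheta-j/2},\qquad j=0,1,2 .
\eeq
By (\ref{Jint}), this improves (\ref{BF}) when $\kappa$ is small. So (\ref{BF}) holds for all $t<\min\{T^*,1+c_0\}$. At the minimum point of $U'$ we have $0<J\le1-(1-\eta)t$. Therefore $T^*\le(1-\eta)^{-1}<1+c_0$.

By induction on $n$, Lemma \ref{L2} also gives
\bel{Zall}
|Z_j|~\le~C_{j,\delta}\,d^{-\delta}\qquad\hbox{on }[0,T^*[\,\times\R,\quad\hbox{for all }j\ge1,\ \delta>0 .
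\eeq
These last constants depend on higher norms of $U$.
\medskip

{\bf 3.} We have $J\ge c(T^*-t)$. By (\ref{BF}), (\ref{GF}) and (\ref{Rtt}), as $t\to T^*$ the function $J$ converges in $C^2$, while $J_t$ and $u\circ X$ converge uniformly. Since $u_x=J_t/J$ is unbounded, $J(T^*,\cdot)$ vanishes at some point $\alpha_*$. This point lies in the interior of $I$, and it is unique because $J_{\alpha\alpha}\ge c_0$ there.

Let $x_*=X(T^*,\alpha_*)$ and $u_*=u(T^*,x_*)$. Set $p=-J_t(T^*,\alpha_*)>0$ and $q=J_{\alpha\alpha}(T^*,\alpha_*)/6>0$. At time $T^*$, as $\alpha\to\alpha_*$,
\[
X-x_*\sim q(\alpha-\alpha_*)^3,\qquad u-u_*\sim-p(\alpha-\alpha_*),\qquad u_x\sim-{p\over3q(\alpha-\alpha_*)^2}.
\]
This is (\ref{X1}) with $\beta=1/3$ and $b=pq^{-1/3}$. Since $d(T^*,x)$ is comparable to $\min\{|x-x_*|,1\}$, (\ref{Zall}) gives (\ref{X2}). Thus $u(T^*,x_*+\cdot)\in\X_{1/3}$.

Theorem \ref{T1} continues the solution to $[T^*,T^*+T]$. By (\ref{GF}) the source is locally integrable up to $T^*$, so we obtain an entropy solution on $[0,T^*+T]$.

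If $\tilde u$ is another one, then for $t<T^*$ the difference $z=\tilde u-u$ satisfies (\ref{rel}) on the whole line, with $a=v=u$ and $\mu=0$. Use the weights $\psi=\max\{0,1-|x-x_0|\}$ and Lemma \ref{A2}. On each interval $[0,\tau]$ with $\tau<T^*$ this gives $E(t)\le C_\tau\int_0^tE$, hence $\tilde u=u$. By continuity the two solutions agree at $T^*$, and by Theorem \ref{T1} they agree afterwards. \qed

\appendix
\section{The nonlocal source on bounded functions}

\begin{lemma}\label{A1}
For $z\in\L^\infty(\R)$, the function $f(x)\doteq\int[\Lambda(x-x')-\Lambda(x')]\,z(x')\,dx'$ is a primitive of $\G[z]$, and
\[
|f(x+h)-f(x)|~\le~C\|z\|_{\L^\infty}|h|^{1-s}.
\]
\end{lemma}
{\bf Proof.} One has $|\Lambda(x)|\le C|x|^{-s}$. For $|x|\ge2|h|$ one also has $|\Lambda(x+h)-\Lambda(x)|\le C|h||x|^{-1-s}$. Hence $\|\Lambda(\cdot+h)-\Lambda\|_{\L^1}\le C|h|^{1-s}$. Since $\Lambda$ is even, its distributional derivative is $\mathrm{p.v.}\,K$. \qed

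\begin{lemma}\label{A2}
Let $z\in\L^\infty(\R)$ with $\G[z]\in\L^1_{loc}$. Let $\psi$ have compact support, with $|\psi|+\min\{|x|,1\}|\psi'|\le C$ for $x\neq0$. Then
\[
2\int\psi z\,\G[z]\,dx~\le~\int\Gamma z^2dx,\qquad \Gamma(x)\doteq\int|K(x-x')|\,|\psi(x)-\psi(x')|\,dx' .
\]
Moreover, $\Gamma\le C\min\{|x|,1\}^{-s}$, and $\Gamma$ is bounded if $\psi$ is Lipschitz. Outside the support of $\psi$ one has $\Gamma(x)\le C\|\psi\|_{\L^1}\,\mathrm{dist}(x,\mathrm{supp}\,\psi)^{-1-s}$.
\end{lemma}
{\bf Proof.} The bounds on $\Gamma$ follow from {\bf (H2)}; for the first one, split the integral at $|x-x'|=\min\{|x|,1\}/2$. In particular $\Gamma\in\L^1$. If $z$ is smooth with bounded derivatives, the oddness of $K$ gives
\[
2\int\psi z\,\G[z]~=~\iint K(x-x')\big(\psi(x)-\psi(x')\big)z(x)z(x')\,dx\,dx'~\le~\int\Gamma z^2 .
\]
The general case follows by mollification, which commutes with $\G$. \qed

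The last lemma is the Lax-Oleinik formula with a H\"older continuous potential. The regularity of minimizers is obtained by the classical comparison with chords; see \cite{CC} for related results on Hamilton-Jacobi equations with H\"older coefficients. For an interval $I$, let $q(I)^2$ be the mean over $I$ of $|\dot\xi-\langle\dot\xi\rangle_I|^2$, where $\langle\cdot\rangle_I$ denotes the average. Campanato's criterion states that, if $q(I)\le L|I|^\theta$ for all $I$, with $0<\theta\le1$, then $\dot\xi$ is H\"older continuous with exponent $\theta$ and constant $C_\theta L$.

\begin{lemma}\label{A3}
Let $u$ be an entropy solution with data $\bar u\in\X_\beta$, and let $f(t,\cdot)$ be the primitive of $\G[u(t,\cdot)]$ given by Lemma \ref{A1}. For $t>0$ consider
\bel{S}
S(t,x)~\doteq~\min_{\xi\in H^1([0,t]),\ \xi(t)=x}\left\{\int_0^{\xi(0)}\bar u\,dx'+\int_0^t\Big({\dot\xi^2\over2}+f(t',\xi)\Big)dt'\right\}.
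\eeq
\begin{itemize}
\item[(i)] Minimizers exist. Their velocities are uniformly bounded and uniformly H\"older continuous. If $\omega$ is a nondecreasing modulus of continuity of $f(t',\cdot)$ for all $t'\le t$, then
\bel{q}
q(I)^2~\le~2\,\omega\big(|I|\,q(I)\big)\qquad\hbox{for every interval }I\subseteq[0,t].
\eeq
\item[(ii)] Every minimizer starts at a point of continuity of $\bar u$, with $\dot\xi(0)=\bar u(\xi(0))$. For every $t>0$ and a.e.~$x$ one has $u(t,x)=\dot\xi(t)$.
\item[(iii)] If two minimizers on $[0,t]$ meet at a time in $]0,t[$, they have the same velocity there. The function $u(t,\cdot)$ has essential one-sided limits at every point.
\end{itemize}
\end{lemma}
{\bf Proof.} {\bf 1.} The function $f$ is continuous and grows sublinearly in $x$, so minimizers exist by the direct method. Replace $\xi$ on $I$ by its chord. This lowers the kinetic term by $|I|q^2/2$ and moves the curve by at most $|I|q$, which proves (\ref{q}). With $\omega(h)=Ch^{1-s}$ we get $q\le C|I|^{\theta}$, where $\theta=(1-s)/(1+s)$. So $\dot\xi$ is uniformly H\"older continuous.

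If $Q^2$ is the mean of $\dot\xi^2$ on $[0,t]$, comparison with the constant curve gives $Q^2\le CQ+C(tQ)^{1-s}$. Hence $Q\le C$, and $\dot\xi$ is uniformly bounded.

{\bf 2.} Add to $\xi$ a function which vanishes on $[0,t-\ell]$, is affine on $[t-\ell,t]$, and equals $h$ at time $t$. With $\ell=|h|^{(1+s)/2}$, this gives
\[
S(t,x+h)-S(t,x)~\le~h\langle\dot\xi\rangle_{[t-\ell,t]}+{h^2\over2\ell}+C\ell|h|^{1-s}~=~h\,\dot\xi(t)+o(|h|),
\]
uniformly in $x$. Thus $S(t,\cdot)$ is Lipschitz, with a uniform constant, and $S_x=\dot\xi(t)$ at points of differentiability. The same variation at the initial time gives $\bar u(\xi(0)-)\le\dot\xi(0)\le\bar u(\xi(0)+)$. Since $\bar u$ has no upward jumps, the first part of (ii) follows.

{\bf 3.} Extend $f$ by reflection in time, and let $f^j$ be a sequence of mollifications. The corresponding value functions $S^j$ converge to $S$ locally uniformly. By Steps 1--2, the derivatives $S^j_x$ are uniformly bounded. For a smooth potential it is classical \cite{CS} that $S^j$ is locally semiconcave for $t>0$ and solves $S^j_t+(S^j_x)^2/2=f^j$ almost everywhere. Hence $S^j_x$ is the entropy solution of Burgers' equation with source $f^j_x$ and data $\bar u$. Kruzhkov's estimate \cite{Kr} gives, for every $L>0$,
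\[
\int_{|x|\le L}|S^j_x(t,x)-u(t,x)|\,dx~\le~\int_0^t\!\!\int_{|x|\le L+Ct}\big|f^j_x-\G[u]\big|\,dx\,dt' .
\]
The right hand side tends to zero because $\G[u]\in\L^1_{loc}$. So $u=S_x$, and (ii) is proved.

{\bf 4.} If two minimizers meet, the curve which follows one of them up to the meeting time and the other afterwards is again a minimizer. It is therefore $C^1$, and the two velocities agree.

Now let $x<x'$ and $0<\ell<t$. Two minimizers ending at these points either meet during $[t-\ell,t[$, or they have the same order at time $t-\ell$ as at time $t$. In both cases, outside a null set,
\[
u(t,x')-u(t,x)~\le~{x'-x\over\ell}+C\ell^{\theta}.
\]
Since $\ell$ is arbitrary and $u$ is bounded, the one-sided limits exist. \qed

\end{document}
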